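\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Counting the extensions of a number field by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the upper and lower bounds of Ellenberg and Venkatesh for the number of degree $n$ extensions of a number field with discriminant less than $X$. The proof yields the stronger exponents $O((\log n)^2)$ and $1/2+1/n$, and it uses no algebraic geometry and no sieve.
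\end{abstract}

\section{Introduction}

Fix a number field $K$ of degree $d$ and an integer $n>2$. For an extension $L/K$ of degree $n$, write $\Delta_L$ for the absolute norm of its relative discriminant. The absolute values of the discriminants of $K$ and $L$ over $\Q$ are related by $\DD_L=\Delta_L\DD_K^n$. We denote by $N_{K,n}(X)$ the number of $K$-isomorphism classes of such $L$ with $\Delta_L<X$, and by $N'_{K,n}(X)$ the number of these whose Galois closure over $K$ has group $S_n$.

One expects $N_{K,n}(X)$ to grow linearly in $X$, but this is known only in degrees up to $5$; see \cite{BSW0} and the references there. For general $n$, Schmidt \cite{Sch} obtained the exponent $(n+2)/4$. The main theorem of Ellenberg and Venkatesh \cite[Theorem 1.1]{EV} consists of the two estimates
\begin{equation}\label{eq:EV}
N_{K,n}(X)\ll_n (X\DD_K^nA_n^d)^{\exp(C\sqrt{\log n})},
\qquad
N'_{K,n}(X)\gg_{K,n}X^{1/2+1/n^2}.
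\end{equation}
Here $C$ is absolute, $A_n$ depends on $n$ alone, and the second estimate is meant for large $X$.

Both exponents have since been improved with heavier tools. For $K=\Q$, Couveignes \cite{Cou} lowered the first to $O((\log n)^3)$, and Lemke Oliver and Thorne \cite{LOT} lowered it to $O((\log n)^2)$. Both proofs use the Alexander--Hirschowitz interpolation theorem and B\'ezout's theorem. Lee \cite{Lee} and Lemke Oliver \cite{LO} extended the bound of \cite{LOT} to all $K$. For $K=\Q$, Bhargava, Shankar and Wang \cite{BSW1} raised the second exponent to $1/2+1/n$ by a squarefree sieve for polynomial discriminants; see \cite{BSW2,Pat} for further gains from binary forms.

Our purpose is to prove the following form of \eqref{eq:EV} from first principles.

\begin{thm}\label{th:main}
Let $K$ be a number field of degree $d$, let $n>2$, and put $r=\lceil\log_2 n\rceil$. For all $X>0$,
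\[
N_{K,n}(X)\le \bigl(X\DD_K^n(2n)^{nd}\bigr)^{12r^2}.
\]
For all $X$ sufficiently large in terms of $K$ and $n$,
\[
N'_{K,n}(X)\gg_{K,n}X^{1/2+1/n}.
\]
\end{thm}

This contains \eqref{eq:EV}, including its uniformity in $K$, with $A_n=(2n)^n$ and $C=5$. Indeed $N_{K,n}(X)=0$ for $X\le1$, and with $t=\sqrt{\log n}\ge1$ we have $12r^2\le108t^4\le e^{5t}$. We have preferred a short argument to good constants: $12r^2$ is about $25(\log n)^2$ for large $n$, against $1.564(\log n)^2$ in \cite{LOT}.

Each half of the theorem rests on one observation. For the upper bound, suitable tuples of small integers from non-isomorphic fields cannot be close together in $\C^{rnd}$, so a box holds only a limited number of them. For the lower bound, a field with many small generators has much smaller ones, and there are too few of those for this to happen often. Apart from basic algebraic number theory, we quote only Minkowski's second theorem and Dedekind's theorem on cycle types. Both are stated where they are used.

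The use of traces of monomials in several small integers for the upper bound, and of integers of trace zero for the lower bound, comes from \cite{EV}. The auxiliary lemmas are known or are variants of known ones; we prove them all and give their sources as we go. To our knowledge, the two counting arguments just described have not been applied to this problem before.

Throughout, $\|x\|$ is the largest absolute value of a complex conjugate of the algebraic number $x$. Taking the norm to $\Q$ shows that $\|x\|\ge1$ for every nonzero algebraic integer $x$.

\section{Proof of Upper Bound}

In \cite{EV} and \cite{LOT} one chooses small integers $\alpha_1,\dots,\alpha_r$ in $L$, records the traces of some monomials in them, and counts the possible records. Every trace recorded enlarges the count. The difficulty is therefore to show that a short list of traces nearly determines the field.

We record instead the approximate position of the tuple itself. A good enough approximation determines the traces of \emph{all} monomials of low degree, because those traces are integers. The number of traces used then has no effect on the count, and we can afford enough of them to read off the multiplication table of $L$.

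We first need a small basis. The next lemma and its proof are those of Couveignes \cite[Proposition 1]{Cou}; the argument with products appears already in \cite[Lemma 2.1]{EV}.

\begin{lem}\label{le:basis}
Every extension $L/K$ of degree $n$ has a $K$-basis $\omega_1,\dots,\omega_n\in\OO_L$ with $\|\omega_j\|\le\DD_L^{2/(nd)}$ for all $j$.
\end{lem}

\begin{proof}
Put $\ell=nd$. Minkowski's second theorem \cite[Lecture III, Theorem 16]{Sie} says that, given a norm on $\R^\ell$ whose unit ball has volume $w$, a lattice of covolume $v$ contains $\ell$ linearly independent vectors whose norms have product at most $2^\ell v/w$. For the lattice $\OO_L$ in $L\otimes_\Q\R=\R^{s_1}\times\C^{s_2}$ and the norm $\|\cdot\|$, we have $v=2^{-s_2}\DD_L^{1/2}$ and $w=2^{s_1}\pi^{s_2}$. So there are $\Q$-linearly independent $\beta_1,\dots,\beta_\ell\in\OO_L$ with
\[
1\le\|\beta_1\|\le\dots\le\|\beta_\ell\|,\qquad \|\beta_1\|\cdots\|\beta_\ell\|\le\DD_L^{1/2}.
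\]
Let $m=\lfloor\ell/2\rfloor+1$. At least $\ell/2$ of the factors are $\ge\|\beta_m\|$, so $\|\beta_m\|\le\DD_L^{1/\ell}$.

The products $\beta_i\beta_j$ with $i,j\le m$ span $L$ over $\Q$. For otherwise some $t\in L^\times$ satisfies $\Tr_{L/\Q}(t\beta_i\beta_j)=0$ for all $i,j\le m$. If $V$ is the $\Q$-span of $\beta_1,\dots,\beta_m$, then $tV$ and $V$ are orthogonal under the nondegenerate trace form, which is impossible since $2m>\ell$. We may therefore choose the $\omega_j$ among these products.
\end{proof}

Next we produce a basis from only $r=\lceil\log_2n\rceil$ elements. For $0\le i<n$, write $i=\sum_{k=1}^r\epsilon_k2^{k-1}$ in binary and define the monomial
\[
u_i(z_1,\dots,z_r)=z_1^{\epsilon_1}\cdots z_r^{\epsilon_r}.
\]
Thus $u_0=1$, and each $u_i$ has degree at most $r$. Call a tuple $\alpha\in\OO_L^r$ \emph{good} if $u_0(\alpha),\dots,u_{n-1}(\alpha)$ is a $K$-basis of $L$, and write $\|\alpha\|=\max_k\|\alpha_k\|$. We find a small good tuple by avoiding the zeros of a determinant, as in \cite[Lemmas 2.3 and 2.4]{EV}. Kronecker's substitution shows that this determinant is not identically zero.

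\begin{lem}\label{le:good}
Every extension $L/K$ of degree $n$ has a good tuple $\alpha$ with $\|\alpha\|\le n^2\DD_L^{2/(nd)}$.
\end{lem}

\begin{proof}
Take the basis of Lemma~\ref{le:basis} and put $\alpha_k=\sum_{j=1}^n c_{jk}\omega_j$. The coordinates of each $u_i(\alpha)$ in this basis are polynomials over $K$ in the $c_{jk}$, of degree at most $1$ in each variable. So the determinant $P$ of the $n\times n$ matrix of these coordinates has degree at most $n$ in each variable.

Write $L=K(\theta)$. For suitable $c_{jk}\in K$ we have $\alpha_k=\theta^{2^{k-1}}$ for all $k$, and then $u_i(\alpha)=\theta^i$. Hence $P\ne0$. A nonzero polynomial in one variable of degree at most $n$ cannot vanish on all of $\{0,1,\dots,n\}$. Fixing the variables one at a time, we thus find $c_{jk}\in\{0,1,\dots,n\}$ at which $P$ does not vanish. The resulting $\alpha$ is good and satisfies the bound.
\end{proof}

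Let $\sigma_1,\dots,\sigma_d$ be the embeddings of $K$ in $\C$. For each $L$, list the embeddings $L\to\C$ extending $\sigma_s$ as $\rho_{s,1},\dots,\rho_{s,n}$, in any order, and set
\[
\phi_L(\alpha)=\bigl(\rho_{s,j}(\alpha_k)\bigr)_{s,j,k}\in\C^{rnd}.
\]
The main step is that $\phi_L(\alpha)$, known only approximately, still determines $L$.

\begin{prop}\label{pr:sep}
Let $L,L'$ be extensions of $K$ of degree $n$, with good tuples $\alpha,\alpha'$ satisfying $\|\alpha\|,\|\alpha'\|\le B$, where $B\ge1$. Suppose that every coordinate of $\phi_L(\alpha)-\phi_{L'}(\alpha')$ has absolute value less than
\[
\delta=\frac{1}{3rnB^{3r-1}}.
\]
Then $L$ and $L'$ are isomorphic over $K$.
\end{prop}

\begin{proof}
Write $\Tr$ for the trace to $K$ from either field. Let $M$ be a monomial of degree at most $3r$ in $r$ variables. Changing its factors one at a time gives
\[
\bigl|\rho_{s,j}(M(\alpha))-\rho'_{s,j}(M(\alpha'))\bigr|<3rB^{3r-1}\delta=1/n
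\]
for all $s,j$. Summing over $j$, we see that $\Tr M(\alpha)-\Tr M(\alpha')\in\OO_K$ has absolute value less than $1$ under every $\sigma_s$. It is therefore zero.

Let $\psi:L\to L'$ be the $K$-linear bijection taking each $u_i(\alpha)$ to $u_i(\alpha')$; in particular $\psi(1)=1$. By the previous paragraph, the identity
\[
\Tr\bigl(\psi(x)\psi(y)\psi(z)\bigr)=\Tr(xyz)
\]
holds when $x,y,z$ are among the $u_i(\alpha)$. By trilinearity it holds for all $x,y,z\in L$. Applying it also to the triple $(xy,1,z)$, we get
\[
\Tr\bigl(\psi(x)\psi(y)\psi(z)\bigr)=\Tr\bigl(\psi(xy)\psi(z)\bigr)\qquad\text{for all }z\in L.
\]
The trace form of $L'/K$ is nondegenerate, so $\psi(xy)=\psi(x)\psi(y)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
We may assume $X>1$. Put $B=n^2(X\DD_K^n)^{2/(nd)}$. In each isomorphism class counted by $N_{K,n}(X)$, choose a field $L$ and, by Lemma~\ref{le:good}, a good tuple $\alpha$ with $\|\alpha\|\le B$. Taking real and imaginary parts, regard $\phi_L(\alpha)$ as a point of the cube $[-B,B]^{2rnd}$.

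Cut each edge of this cube into $Q=\lceil9rnB^{3r}\rceil$ equal parts. Two points of the same small cube differ in each complex coordinate by at most $2\sqrt2B/Q<\delta$. By Proposition~\ref{pr:sep}, different classes give points in different small cubes, so $N_{K,n}(X)\le Q^{2rnd}$. Since $n\le2^r$, we have $Q\le10rnB^{3r}\le(4B)^{3r}$. Therefore
\[
N_{K,n}(X)\le(4B)^{6r^2nd}=\bigl(X\DD_K^n(2n)^{nd}\bigr)^{12r^2}.\qedhere
\]
\end{proof}

\section{Proof of Lower Bound for $S_n$ extensions}

It is easy to write down many polynomials with Galois group $S_n$. The issue is that many of them might define the same field. In \cite{EV} this is handled by bounding the number of small generators of $L$ in terms of $\Delta_L$, and then discarding the fields of small discriminant by Schmidt's theorem. We compare the number of generators at two scales instead, so that no upper bound for the number of fields is needed.

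In this section all constants may depend on $K$ and $n$. By an \emph{$S_n$-field} we mean a degree $n$ extension $L$ of $K$, inside a fixed algebraic closure $\bar K$, whose Galois closure has group $S_n$. Let $\OO_L^0$ be the group of $x\in\OO_L$ with $\Tr_{L/K}(x)=0$; it is free abelian of rank $m=d(n-1)$. Put
\[
\OO_L^0(Y)=\{x\in\OO_L^0:\|x\|\le Y\},\qquad
S(Y)=\bigcup_L\bigl(\OO_L^0(Y)\setminus\{0\}\bigr),
\]
where $L$ runs over all $S_n$-fields. A nonzero $x\in\OO_L^0$ does not lie in $K$, and no field lies strictly between $K$ and $L$, because $S_{n-1}$ is a maximal subgroup of $S_n$. Hence $L=K(x)$, and the union is disjoint.

The first lemma is a standard count of polynomials, also used in \cite[\S3]{EV}. We control the Galois group by van der Waerden's device of three primes \cite{vdW}.

\begin{lem}\label{le:count}
Let $e=d(2+3+\dots+n)=d(n-1)(n+2)/2$. There are constants $c_1,c_2>0$ such that $c_1Y^e\le|S(Y)|\le c_2Y^e$ for all sufficiently large $Y$.
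\end{lem}

\begin{proof}
A nonzero ideal of $\OO_K$ is a lattice in $K\otimes_\Q\R$. So each of its cosets has $\asymp T^d$ elements $a$ with $\|a\|\le T$, for $T$ large. An element of $S(Y)$ has minimal polynomial
\[
f(t)=t^n+a_2t^{n-2}+\dots+a_n\in\OO_K[t]
\]
with $\|a_i\|\le\binom ni Y^i$. This gives the upper bound.

For the lower bound, fix distinct primes $\pp_1,\pp_2,\pp_3$ of $K$ of residue characteristic greater than $n$. Over their residue fields choose monic squarefree polynomials $f_1,f_2,f_3$ of degree $n$ whose irreducible factors have degrees
\[
(n),\qquad(n-1,1),\qquad(2,1,\dots,1)
\]
respectively. After translating the variable, we may assume that none has a $t^{n-1}$ term. Consider the $f$ of the above shape with $f\equiv f_j\pmod{\pp_j}$ for $j=1,2,3$ and $\|a_i\|\le(Y/2)^i$ for all $i$. The congruences amount to fixing each $a_i$ modulo $\pp_1\pp_2\pp_3$, so there are $\gg Y^e$ such $f$. Each is irreducible, since it is so modulo $\pp_1$. It suffices to show that their roots lie in $S(Y)$.

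Dedekind's theorem \cite[Chapter VII, \S2]{Lang} says that if $f$ is squarefree modulo a prime, then its Galois group has an element whose cycle lengths are the degrees of the irreducible factors modulo that prime. So the Galois group of $f$, which is transitive, contains an $(n-1)$-cycle and is thus doubly transitive. It also contains a transposition, hence all transpositions, and so equals $S_n$. Finally, if $z\in\C$ and $|z|>Y$, then
\[
\Bigl|\sum_{i=2}^n\sigma_s(a_i)z^{n-i}\Bigr|\le|z|^n\sum_{i=2}^n2^{-i}<|z|^n
\]
for every $s$. So every root $x$ of $f$ has $\|x\|\le Y$.
\end{proof}

The second lemma is a familiar pigeonhole argument from the geometry of numbers; compare \cite{BHW}.

\begin{lem}\label{le:scale}
For every $S_n$-field $L$, every $Y>0$ and every positive integer $q$,
\[
|\OO_L^0(Y)|\le q^m\,|\OO_L^0(2Y/q)|.
\]
\end{lem}

\begin{proof}
The set $\OO_L^0(Y)$ falls into at most $q^m$ classes modulo $q\OO_L^0$. The class containing $x_0$ is mapped injectively into $\OO_L^0(2Y/q)$ by $x\mapsto(x-x_0)/q$.
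\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Let $\LL(Y)$ be the set of fields $K(x)$ with $x\in S(Y)$. Sum Lemma~\ref{le:scale} over $L\in\LL(Y)$. On the right, the element $0$ is counted once for each field, and each element of $S(2Y/q)$ is counted at most once. Hence
\[
|S(Y)|\le q^m\bigl(|\LL(Y)|+|S(2Y/q)|\bigr).
\]
For fixed $q$ and large $Y$, Lemma~\ref{le:count} now gives
\begin{equation}\label{eq:fields}
|\LL(Y)|\ge\bigl(c_1q^{-m}-2^ec_2q^{-e}\bigr)Y^e.
\end{equation}
Since $e>m$, we can fix $q$ so large that the coefficient of $Y^e$ is positive. A $K$-isomorphism class contains at most $n$ subfields of $\bar K$, so $\LL(Y)$ meets $\gg Y^e$ classes.

If $L=K(x)$ with $x\in S(Y)$, the relative discriminant of $L/K$ divides $\prod_{i<j}(x_i-x_j)^2$, where $x_1,\dots,x_n$ are the conjugates of $x$ over $K$. Taking norms gives $\Delta_L\le(2Y)^{dn(n-1)}$. This is less than $X$ when $Y=\frac13X^{1/(dn(n-1))}$, and we conclude that
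\[
N'_{K,n}(X)\gg X^{e/(dn(n-1))}=X^{1/2+1/n}.\qedhere
\]
\end{proof}

\begin{rem}(Ordering fields by their smallest generator)
For $K=\Q$, inequality \eqref{eq:fields} shows that $\gg Y^{(n-1)(n+2)/2}$ fields of degree $n$ have an integral generator $x$ with $\|x\|\le Y$. In \cite[Remark 3.3]{EV} this was predicted from a hypothesis on squarefree values of polynomials, and the matching upper bound was noted. It was first proved in \cite{BSW1} using the squarefree sieve. The argument above shows that no information about squarefree values is needed.
\end{rem}

\end{document}
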